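\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\bA}{\bm{A}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Sharp reverse arithmetic--geometric mean inequalities for several operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For numbers in an interval $[m,M]$, the largest ratio of the arithmetic to the geometric mean is the Specht ratio $S(h)$, where $h=M/m$. The same bound holds for two positive operators, while for more operators the known bound is the larger Kantorovich constant. We show that Specht's inequality fails for every symmetric geometric mean of three or more variables, already for $2\times2$ matrices. We then determine the best constant for the Karcher mean and for the power means. For the Karcher mean it exceeds $S(h)$ for every $h>1$ and is asymptotic to $h\log\log h/\log h$, so that no fixed multiple of $S(h)$ is sufficient. Finally, we prove that the best constant valid for all self-dual means, including the Ando--Li--Mathias mean, is $(\sqrt{2h+2}-\sqrt h)^2$. Both constants are strictly smaller than the Kantorovich constant.
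\end{abstract}

\section{Introduction}

Geometric means of several positive operators are the subject of a large literature; standard references are \citet{ALM}, \citet{BMP}, \citet{LP} and \citet{LL}. All these means lie below the arithmetic mean in the operator order. Much less is known about how far below they can be.

Let $A_1,\ldots,A_n$ be operators on a Hilbert space with $0<mI\le A_i\le MI$, let $h=M/m>1$, and let $\Abar=\sum_iw_iA_i$, where the weights $w_i$ are positive with sum one. Given a geometric mean $G$ with the same weights, we look for the smallest constant $C$, depending only on $h$, such that
\begin{equation}\label{problem}
\Abar\le C\,G(A_1,\ldots,A_n).
\end{equation}
Two constants appear in earlier work, the Specht ratio and the Kantorovich constant:
\[
S(h)=\frac{(h-1)\,h^{1/(h-1)}}{e\log h},\qquad K(h)=\frac{(h+1)^2}{4h}.
\]
For numbers the answer is $S(h)$ \citep{Specht}, and this remains true for two operators \citep{Alic,Tominaga}. For $n\ge3$, \citet{Yamazaki} obtained a bound in terms of $K(h)$ for the Ando--Li--Mathias mean. \citet{FFNPS} proved (\ref{problem}) for this mean and its weighted versions with $C=K(h)$, and also with $C=S(h)^2$, which is not smaller than $K(h)$. For the Karcher mean and the power means the available constant is again $K(h)$; see \citet{LWC}, \citet{SMH} and \citet{KMS}. The bound $K(h)$ only uses the fact that these means dominate the harmonic mean. To our knowledge, it has not been decided whether $S(h)$ is valid for any of these geometric means when $n\ge3$, and no constant below $K(h)$ has been obtained for general $n$.

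We settle this question in the negative and find the constants that replace $S(h)$. The main result is the exact value $c(h)$ of the best constant for the Karcher mean. We also find the best constant valid for all self-dual means,
\begin{equation}\label{U}
U(h)=\big(\sqrt{2h+2}-\sqrt h\,\big)^2 .
\end{equation}
For every $h>1$ the four constants satisfy
\[
S(h)<c(h)<U(h)<K(h).
\]

Section \ref{sec:failure} shows that $S(h)$ fails for every symmetric geometric mean of at least three variables. Section \ref{sec:karcher} gives the best constant for the Karcher and power means, and the growth of $c(h)$. Section \ref{sec:selfdual} treats self-dual means. Section \ref{sec:applications} contains an explicit example and sharp inequalities for positive linear maps. All proofs are given in the Appendix.

\section{Symmetric geometric means and the Specht ratio}
\label{sec:failure}

An \emph{$n$-variable mean} is a map $G$ that assigns to each tuple $\bA=(A_1,\ldots,A_n)$ of positive invertible operators, on any complex Hilbert space, a positive invertible operator $G(\bA)$ on the same space, in such a way that:
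\begin{description}
\item[(G1)] if $A_i\le B_i$ for all $i$, then $G(\bA)\le G(\bm B)$;
\item[(G2)] $G(T^*\bA T)=T^*G(\bA)T$ for every invertible operator $T$ between Hilbert spaces;
\item[(G3)] $G(\bA\oplus\bm B)=G(\bA)\oplus G(\bm B)$.
\end{description}
Operations on tuples are performed entry by entry. We call $G$ a \emph{symmetric geometric mean} if it is invariant under permutations of its arguments and $G(a_1,\ldots,a_n)=(a_1\cdots a_n)^{1/n}$ for positive numbers. The means of \citet{ALM} and \citet{BMP}, and the Karcher mean with equal weights, are of this kind. For $n=2$ the standard example is $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$.

By (G2) every mean is homogeneous. Hence, unless otherwise stated, we take $m=1$ and assume
\begin{equation}\label{bounds}
I\le A_i\le hI,\qquad i=1,\ldots,n.
\end{equation}
The first theorem shows that no choice of symmetric geometric mean preserves Specht's inequality. It only needs $G$ to be defined on matrices.

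\begin{thm}\label{th:failure}
Let $G$ be a symmetric geometric mean of $n\ge3$ variables, and let $w_j=1/n$. Put $p=n/(2n-2)$, let $\zeta$ be a primitive $(n-1)$-th root of unity, and define
\[
v_j=\begin{pmatrix}\sqrt p\\ \sqrt{1-p}\;\zeta^j\end{pmatrix},\quad
A_j=I+(h-1)v_jv_j^*\quad(1\le j\le n-1),\qquad A_n=I .
\]
These matrices satisfy (\ref{bounds}) and, as $\varepsilon=\log h\to0$,
\[
\frac{[\Abar]_{11}}{[G(\bA)]_{11}}=S(h)+\frac{n-2}{24\,n(n-1)}\,\varepsilon^3+O(\varepsilon^4).
\]
In particular, $\Abar\le S(h)\,G(\bA)$ is false for all $h>1$ sufficiently close to $1$.
\end{thm}

\noindent{\bf Remark 1.} Neither the number of variables nor the size of the matrices can be reduced, since Specht's inequality holds for two operators and for numbers.

\section{Best constant for the Karcher and power means}
\label{sec:karcher}

For $-1<t<1$ let $\ell_t(x)=(x^t-1)/t$, with $\ell_0(x)=\log x$. The \emph{power mean} $P_t(\bA)$ is the solution $X$ of
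\begin{equation}\label{karcher}
\sum_{i=1}^nw_i\,\ell_t\big(X^{-1/2}A_iX^{-1/2}\big)=0,
\end{equation}
and $P_0$ is the \emph{Karcher mean}. By \citet{LP} for matrices and \citet{LL} for operators, equation (\ref{karcher}) has exactly one positive invertible solution, $P_t$ is a mean, and
\[
\Big(\sum_iw_iA_i^{-1}\Big)^{-1}\le P_t(\bA)\le\Abar .
\]

The extremal problem reduces to one scalar equation. For $a\in[1,h]$ and $g>0$ put
\[
a'=h+1-a,\qquad b=\sqrt{(a-1)(h-a)},\qquad
B(a,g)=\begin{pmatrix}a/g&b/\sqrt g\\ b/\sqrt g&a'\end{pmatrix}.
\]
Since $aa'-b^2=h$, the matrix $B(a,g)$ is positive definite with determinant $h/g$. Let $f_t(a)$ be the root $g$ of
\begin{equation}\label{root}
\psi_t(a,g):=\big[\ell_t\big(B(a,g)\big)\big]_{11}=0 .
\end{equation}
Lemma \ref{lem:root} in the Appendix shows that this root is unique, lies in $[1,a]$ and is continuous in $a$. For $t=0$, if $\lambda>\mu$ are the eigenvalues of $B(a,g)$, equation (\ref{root}) reads
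\begin{equation}\label{explicit}
\frac ag=\mu+\frac{\lambda-\mu}{\log\lambda-\log\mu}\,\log\frac1\mu .
\end{equation}
The next theorem identifies $f_t$ as the largest function of the arithmetic mean that always lies below the power mean.

\begin{thm}\label{th:power}
Let $-1<t<1$ and $h>1$. For all $n$, all weights and all operators satisfying (\ref{bounds}),
\begin{equation}\label{main}
P_t(\bA)\ge f_t(\Abar).
\end{equation}
Conversely, for each $a\in(1,h)$ and $n\ge2$ there are $n\times n$ matrices $A_1,\ldots,A_n$ satisfying (\ref{bounds}) and a unit vector $x$ such that, with equal weights,
\[
\ip{A_ix}{x}=a\ \text{ for all } i,\qquad \Abar x=ax,\qquad P_t(\bA)x=\alpha_nx,
\]
where $\alpha_n\to f_t(a)$ as $n\to\infty$.
\end{thm}

Comparing the functions $a$ and $f_t(a)$ on $[1,h]$ gives the best constant at once.

\begin{cor}\label{cor:best}
The smallest $C$ such that $\Abar\le C\,P_t(\bA)$ for all $n$, all weights and all operators satisfying (\ref{bounds}) is
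\[
c_t(h)=\max_{1\le a\le h}\frac{a}{f_t(a)} .
\]
It does not change if only matrices and equal weights are allowed.
\end{cor}

We write $c(h)=c_0(h)$ for the constant of the Karcher mean. For this mean, Specht's inequality fails for every $h>1$, and by an unbounded factor.

\begin{thm}\label{th:growth}
For every $h>1$ we have $c(h)>S(h)$. For $h\ge e^e$ we have $c(h)\le1+h\log\log h/\log h$. As $h\to\infty$,
\[
c(h)\sim\frac{h\log\log h}{\log h},\qquad\text{and hence}\qquad
\frac{c(h)}{S(h)}\sim e\log\log h,\qquad \frac{c(h)}{K(h)}\to0 .
\]
\end{thm}

\section{Best constant for self-dual means}
\label{sec:selfdual}

Theorem \ref{th:power} depends on equation (\ref{karcher}), so it says nothing about recursively defined means. These can be handled through their behavior under inversion. We call a mean $G$ \emph{self-dual with weights $w_i$} if, for all $\bA$,
\begin{equation}\label{selfdual}
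G(\bA^{-1})=G(\bA)^{-1},\qquad G(\bA)\le\sum_iw_iA_i .
\end{equation}
This class contains the means of \citet{ALM} and \citet{BMP}, the weighted means studied by \citet{FFNPS}, and the weighted Karcher mean. It also contains the equally weighted geometric means $\Gamma_k$ of $2^k$ variables defined by
\[
\Gamma_0(A)=A,\qquad \Gamma_{k+1}(\bA,\bm B)=\Gamma_k(\bA)\,\#\,\Gamma_k(\bm B).
\]
The following result sharpens the harmonic--geometric mean inequality for the whole class.

\begin{thm}\label{th:resolvent}
Let $G$ be self-dual with weights $w_i$, and let $A_i\ge mI$ for all $i$, where $m>0$. Then
\[
\big(G(\bA)+mI\big)^{-1}\le\sum_{i=1}^nw_i(A_i+mI)^{-1}.
\]
\end{thm}

For the geometric mean of numbers this is known as Henrici's inequality. In the terminology of \citet{BMW}, it says that $G$ dominates a resolvent average. To turn it into a bound in terms of $\Abar$, define
\begin{equation}\label{rs}
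r_s(a)=\frac{h+sa}{a'+s}=a-\frac{b^2}{a'+s},\qquad s\ge0,\quad a\in[1,h].
\end{equation}

\begin{thm}\label{th:universal}
Let $G$ be self-dual with weights $w_i$. Under (\ref{bounds}),
\[
G(\bA)\ge r_1(\Abar),\qquad \Abar\le U(h)\,G(\bA),
\]
with $U(h)$ given by (\ref{U}). Conversely, for each $a\in(1,h)$ and $k\ge1$ there are $2^k$ matrices satisfying (\ref{bounds}) and a unit vector $x$ such that
\[
\ip{A_ix}{x}=a\ \text{ for all } i,\qquad \Abar x=ax,\qquad \Gamma_k(\bA)x=\gamma_kx,
\]
where $\gamma_k\to r_1(a)$ as $k\to\infty$. Thus $U(h)$ is the smallest constant valid for all self-dual means. Moreover, $c(h)<U(h)<K(h)$ for every $h>1$.
\end{thm}

\noindent{\bf Remark 2.} Since $U(h)\sim(3-2\sqrt2)h$, the best constants for the means $\Gamma_k$ and for the Karcher mean have different orders of growth, although these means agree on commuting operators.

\section{Applications}
\label{sec:applications}

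\subparagraph*{An explicit example}
Let $h=164/13$, $a=779/104$ and $g=41/13$. Then $B(a,g)$ has diagonal entries $19/8$ and $49/8$ and determinant $4$, so its eigenvalues are $8$ and $1/2$. Since $19/8=\frac14\cdot8+\frac34\cdot\frac12$, we get
\[
\psi_0(a,g)=\tfrac14\log8+\tfrac34\log\tfrac12=0 .
\]
Therefore $f_0(a)=g$ and $c(h)\ge19/8=2.375$. For comparison, $S(h)\approx2.10$, $U(h)\approx2.78$ and $K(h)\approx3.67$.

\subparagraph*{Positive linear maps}
Let $\Phi$ be a unital positive linear map between the algebras of bounded operators on two Hilbert spaces. \citet{LWC} and \citet{KMS} bound the mean of the operators $\Phi(A_i)$ by $K(h)$ times the image of the mean. \citet{KMS} also give an additive bound, with constant $(\sqrt M-\sqrt m)^2$. For the means considered here, the optimal constants are as follows.

\begin{cor}\label{cor:maps}
Let $mI\le A_i\le MI$ with $0<m<M$ and $h=M/m$. Let $-1<t<1$, and let $G$ be a self-dual mean. Then
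\begin{align*}
P_t(\Phi(\bA))&\le c_t(h)\,\Phi(P_t(\bA)),\\
G(\Phi(\bA))&\le U(h)\,\Phi(G(\bA)),\\
G(\Phi(\bA))&\le\Phi(G(\bA))+\big(\sqrt{M+m}-\sqrt{2m}\,\big)^2I .
\end{align*}
None of the three constants can be decreased, when $n$, $\bA$, $\Phi$ and $G$ are arbitrary.
\end{cor}

\section{Conclusions}

Specht's inequality does not extend to any symmetric geometric mean of three or more matrices. For the Karcher mean it must be replaced by the inequality with constant $c(h)$, which is determined by an equation for a single $2\times2$ matrix. For the class of all self-dual means the correct constant is $U(h)$.

These constants are optimal when the number of variables and the dimension are unrestricted. We have not determined the best constant for a fixed $n\ge3$, nor the individual best constants of the Ando--Li--Mathias and Bini--Meini--Poloni means. For these two means, our results show that the best constant is at most $U(h)$ for all $h$, and larger than $S(h)$ for $h$ close to $1$.

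\appendix
\section*{Appendix: proofs and auxiliary results}

Theorem \ref{th:failure} rests on the next lemma, which fixes every symmetric geometric mean up to third order near the identity. Local expansions of particular means appear in the convergence analysis of \citet{BMP}. To treat all means together we use the automatic analyticity theorem of \citet[Section 3]{PTD}, in the following form.

\begin{quote}
Let $F$ map the $n$-tuples of positive definite matrices of each size to Hermitian matrices of that size. Suppose that $F$ is monotone and respects direct sums and unitary conjugation. Then there are $\delta>0$ and homogeneous noncommutative polynomials $p_k$ of degree $k$, independent of the size, such that $F(I+H_1,\ldots,I+H_n)=\sum_{k\ge0}p_k(H_1,\ldots,H_n)$, with uniform convergence for $\max_j\|H_j\|<\delta$.
\end{quote}

Those authors assume that $F$ respects similarities between Hermitian tuples. This follows from the unitary case. Indeed, if $A_j$ and $T^{-1}A_jT$ are Hermitian for all $j$, then $R=(TT^*)^{1/2}$ commutes with every $A_j$. Conjugating by $e^{iuR}$, $u\in\mathbb R$, shows that $R$ commutes with $F(\bA)$, so $T$ can be replaced by the unitary $R^{-1}T$.

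\begin{lem}\label{lem:local}
Let $G$ be a symmetric geometric mean of $n\ge3$ variables. Let $Z_1,\ldots,Z_n$ be Hermitian matrices of fixed size, depending on $\varepsilon$, with $Z_j=O(\varepsilon)$ and $\sum_jZ_j=O(\varepsilon^4)$ as $\varepsilon\to0$. Then $G(e^{Z_1},\ldots,e^{Z_n})=I+O(\varepsilon^4)$.
\end{lem}

\begin{proof}
Substitute $H_j=e^{Z_j}-I$ in the series above. For all small Hermitian $Z_j$ this gives
\[
G(e^{Z_1},\ldots,e^{Z_n})=I+\sum_{k=1}^3\tilde p_k(Z_1,\ldots,Z_n)+O\big(\max_j\|Z_j\|^4\big),
\]
where $\tilde p_k$ is a homogeneous noncommutative polynomial of degree $k$. After averaging over permutations of the variables, we may assume that each $\tilde p_k$ is symmetric. The coefficient of a word $Z_{j_1}\cdots Z_{j_k}$ then depends only on which of its indices coincide. By inclusion--exclusion, $\tilde p_k$ is a linear combination of sums $\sum Z_{j_1}\cdots Z_{j_k}$, one for each partition of $\{1,\ldots,k\}$, where the indices are constant on blocks and otherwise unrestricted.

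If the partition has a singleton block, summing over that index produces the factor $\sum_jZ_j=O(\varepsilon^4)$. For $k\le3$, the partitions without singletons give only $\sum_jZ_j^2$ and $\sum_jZ_j^3$. Hence, under the assumptions of the lemma,
\[
G(e^{Z_1},\ldots,e^{Z_n})=I+d_2\sum_jZ_j^2+d_3\sum_jZ_j^3+O(\varepsilon^4),
\]
where $d_2$ and $d_3$ depend only on $G$. For the numbers $\varepsilon(1,1,-2,0,\ldots,0)$ the left-hand side equals $1$. Thus $6d_2\varepsilon^2-6d_3\varepsilon^3=O(\varepsilon^4)$, and $d_2=d_3=0$.
\end{proof}

\noindent{\bf Theorem \ref{th:failure}.}
\begin{proof}
Let $\Pi_j=v_jv_j^*$ for $j<n$ and $\Pi_n=0$. These are orthogonal projections, so $A_j=e^{\varepsilon\Pi_j}$ and (\ref{bounds}) holds. Let $E=\diag(1,0)$. Since $\sum_{j=1}^{n-1}\zeta^j=0$,
\[
Q:=\frac1n\sum_j\Pi_j=\frac{n-1}{n}\diag(p,1-p)=\Big(\frac12-\frac1n\Big)I+\frac1nE .
\]
Put $W=n^{-1}\sum_j[\Pi_j,[\Pi_j,Q]]$. For $j<n$, the $(1,1)$ entry of $[\Pi_j,[\Pi_j,E]]=\Pi_jE+E\Pi_j-2\Pi_jE\Pi_j$ is $2p(1-p)$. Therefore
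\[
[W]_{11}=\frac{n-1}{n^2}\,2p(1-p)=\frac{n-2}{2n(n-1)} .
\]
Define $Y=\varepsilon Q-\varepsilon^3W/12$ and $Z_j=\log(e^{-Y/2}A_je^{-Y/2})$. The symmetric Baker--Campbell--Hausdorff formula gives
\[
Z_j=\varepsilon\Pi_j-Y-\frac{\varepsilon^3}{24}[Q,[Q,\Pi_j]]-\frac{\varepsilon^3}{12}[\Pi_j,[\Pi_j,Q]]+O(\varepsilon^4).
\]
Averaging over $j$, we obtain $n^{-1}\sum_jZ_j=\varepsilon Q-Y-\varepsilon^3W/12+O(\varepsilon^4)=O(\varepsilon^4)$. By (G2) and Lemma \ref{lem:local},
\[
G(\bA)=e^{Y/2}G(e^{Z_1},\ldots,e^{Z_n})e^{Y/2}=e^{\varepsilon Q}-\frac{\varepsilon^3}{12}W+O(\varepsilon^4).
\]
Since $[e^{\varepsilon Q}]_{11}=e^{\varepsilon/2}$ and $[\Abar]_{11}=(1+e^\varepsilon)/2$,
\[
\frac{[\Abar]_{11}}{[G(\bA)]_{11}}=\cosh\frac\varepsilon2+\frac{n-2}{24\,n(n-1)}\,\varepsilon^3+O(\varepsilon^4).
\]
Finally,
\[
\log S(e^\varepsilon)=\log\frac{e^\varepsilon-1}{\varepsilon}+\frac{\varepsilon}{e^\varepsilon-1}-1=\frac{\varepsilon^2}{8}+O(\varepsilon^4),
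\]
so $S(e^\varepsilon)=\cosh(\varepsilon/2)+O(\varepsilon^4)$.
\end{proof}

Two further lemmas prepare the proof of Theorem \ref{th:power}. We use the classical formula
\begin{equation}\label{integral}
\ell_t(x)=\int_0^\infty\Big(\frac1{1+s}-\frac1{x+s}\Big)\,d\nu_t(s),\qquad
d\nu_t(s)=\frac{\sin\pi t}{\pi t}\,s^t\,ds,
\end{equation}
valid for $x>0$ and $-1<t<1$, where $\nu_0$ is Lebesgue measure. Note that $(1+s)^{-2}$ is $\nu_t$-integrable.

\begin{lem}\label{lem:root}
For $a\in[1,h]$ and $g>0$,
\begin{equation}\label{psi}
\psi_t(a,g)=\int_0^\infty\Big(\frac1{1+s}-\frac{1}{s+r_s(a)/g}\Big)\,d\nu_t(s).
\end{equation}
The function $\psi_t$ is continuous and strictly decreasing in $g$. It has a unique zero $g=f_t(a)$, which lies in $[1,a]$ and is continuous in $a$. Moreover, $f_t(1)=1$ and $f_t(h)=h$.
\end{lem}

\begin{proof}
By the Schur complement formula and (\ref{rs}),
\[
\big[(B(a,g)+sI)^{-1}\big]_{11}=\Big(\frac ag+s-\frac{b^2/g}{a'+s}\Big)^{-1}=\frac1{s+r_s(a)/g}.
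\]
Together with (\ref{integral}), this proves (\ref{psi}) and the strict monotonicity. Continuity is clear from (\ref{root}). Since $1\le r_s(a)\le a$, we have $\psi_t(a,1)\ge0\ge\psi_t(a,a)$, which gives the unique zero. The function $f_t$ is bounded and has closed graph, so it is continuous. The last assertion follows from $r_s(1)=1$ and $r_s(h)=h$.
\end{proof}

The next lemma combines the chord bound of the Mond--Pe\v{c}ari\'c method \citep{FMPS} with the superadditivity of the harmonic mean \citep{AD}.

\begin{lem}\label{lem:chord}
Assume (\ref{bounds}). For every $s\ge0$ and every operator $X\ge I$,
\[
\sum_iw_i(A_i+sX)^{-1}\le\big(r_s(\Abar)+sX\big)^{-1}.
\]
\end{lem}

\begin{proof}
On $[1,h]$ the convex function $a\mapsto(a+s)^{-1}$ lies below its chord:
\[
\frac1{a+s}\le\frac{h+1+s-a}{(1+s)(h+s)}=\frac1{r_s(a)+s}.
\]
Apply this to each $A_i$ and average. Since the chord is affine, we obtain the lemma for $X=I$.

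The harmonic mean $\mathcal H(\bm B)=(\sum_iw_iB_i^{-1})^{-1}$ of positive invertible operators satisfies
\[
\ip{\mathcal H(\bm B)x}{x}=\min\Big\{\sum_iw_i\ip{B_ix_i}{x_i}:\ \sum_iw_ix_i=x\Big\},
\]
with the minimum attained at $x_i=B_i^{-1}\mathcal H(\bm B)x$. If $N\ge0$, convexity gives $\sum_iw_i\ip{Nx_i}{x_i}\ge\ip{Nx}{x}$ under the same constraint. Hence
\[
\mathcal H(B_1+N,\ldots,B_n+N)\ge\mathcal H(\bm B)+N .
\]
Take $B_i=A_i+sI$ and $N=s(X-I)$. By the case $X=I$, the right-hand side is at least $r_s(\Abar)+sX$. Taking inverses completes the proof.
\end{proof}

\noindent{\bf Theorem \ref{th:power}.}
\begin{proof}
{\bf a) The inequality.} We use a comparison argument, in the spirit of the monotone fixed point method of \citet{LP}. Write $R_s=r_s(\Abar)$, so that $I\le R_s\le hI$. For a positive invertible operator $Z$ define
\[
\Psi_s(Z)=\frac{Z^{-1}}{1+s}-(R_s+sZ)^{-1}=\frac{Z^{-1}(R_s-Z)(R_s+sZ)^{-1}}{1+s}.
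\]
The second expression shows that $\|\Psi_s(Z)\|\le C_Z(1+s)^{-2}$ for a constant $C_Z$. Hence $\Psi(Z)=\int_0^\infty\Psi_s(Z)\,d\nu_t(s)$ converges in norm.

Let $X=P_t(\bA)$; then $X\ge I$. Multiplying (\ref{karcher}) by $X^{-1/2}$ on both sides and using (\ref{integral}), we get
\[
\int_0^\infty\Big(\frac{X^{-1}}{1+s}-\sum_iw_i(A_i+sX)^{-1}\Big)\,d\nu_t(s)=0 .
\]
By Lemma \ref{lem:chord}, $\Psi(X)\le0$.

Let $F=f_t(\Abar)$, and let $\tau>0$ be the minimum of the spectrum of $F^{-1/2}XF^{-1/2}$. We must show that $\tau\ge1$. Suppose that $\tau<1$ and put $Z=\tau F$. Both $Z$ and $R_s$ are functions of $\Abar$. By (\ref{psi}), $\Psi(Z)$ is obtained by applying to $\Abar$ the function
\[
a\mapsto\frac{\psi_t(a,\tau f_t(a))}{\tau f_t(a)} .
\]
By Lemma \ref{lem:root} this function is continuous and strictly positive on $[1,h]$. Thus $\Psi(Z)-\Psi(X)\ge\eta I$ for some $\eta>0$.

On the other hand, $X-Z$ is positive and not invertible. So is $Z^{-1}-X^{-1}=Z^{-1}(X-Z)X^{-1}$, and there are unit vectors $y_k$ with
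\[
\delta_k:=\ip{(Z^{-1}-X^{-1})y_k}{y_k}\to0 .
\]
Since $(R_s+sZ)^{-1}\ge(R_s+sX)^{-1}$, we have
\[
\Psi_s(Z)-\Psi_s(X)\le\frac{Z^{-1}-X^{-1}}{1+s}.
\]
It follows that
\[
\eta\le\ip{(\Psi(Z)-\Psi(X))y_k}{y_k}\le\int_0^\infty\min\Big\{\delta_k,\frac{C_Z+C_X}{(1+s)^2}\Big\}\,d\nu_t(s).
\]
The right-hand side tends to zero by dominated convergence. This contradiction proves (\ref{main}).

\medskip
\noindent{\bf b) Sharpness.} Let $q=(a-1)/(h-1)$. In $\mathbb C^n$ let $x=n^{-1/2}(1,\ldots,1)^T$, and let $u_i$ be the unit vector in the direction of $e_i-n^{-1/2}x$, which is orthogonal to $x$. Put
\[
v_i=\sqrt q\,x+\sqrt{1-q}\,u_i,\qquad A_i=I+(h-1)v_iv_i^* .
\]
Then (\ref{bounds}) holds and $\ip{A_ix}{x}=a$. Conjugation by a permutation matrix permutes the $A_i$. Hence $\Abar$ commutes with all permutation matrices, and so does $X=P_t(\bA)$, by uniqueness in (\ref{karcher}). Both matrices therefore have $x$ as an eigenvector and are scalar on $x^\perp$. Computing the trace, we find that the two eigenvalues of $\Abar$ are $a$ and $1+(h-a)/(n-1)$. Denote those of $X$ by $\alpha_n$ and $\beta_n$. From $I\le X\le\Abar$ we get $\alpha_n\in[1,a]$ and $\beta_n\to1$.

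The plane with orthonormal basis $x,u_i$ is invariant under $A_i$ and $X$. On it they have the matrices $B(a,1)$ and $D_n=\diag(\alpha_n,\beta_n)$, which do not depend on $i$. Evaluating the quadratic form of (\ref{karcher}) at $x$ gives
\[
\big[\ell_t\big(D_n^{-1/2}B(a,1)D_n^{-1/2}\big)\big]_{11}=0 .
\]
Since $\beta_n\to1$, every limit point $\alpha$ of $(\alpha_n)$ satisfies $\psi_t(a,\alpha)=0$. By Lemma \ref{lem:root}, $\alpha_n\to f_t(a)$.
\end{proof}

\noindent{\bf Theorem \ref{th:growth}.}
\begin{proof}
Let $a\in(1,h)$ and $q=(a-1)/(h-1)$. Since $b>0$, the matrix $B=B(a,g)$ has distinct eigenvalues $\lambda>\mu$, and $e_1$ is not an eigenvector. Let $\theta\in(0,1)$ be the squared length of the projection of $e_1$ on the $\lambda$-eigenspace. Then
\[
a/g=\theta\lambda+(1-\theta)\mu,\qquad\psi_0(a,g)=\theta\log\lambda+(1-\theta)\log\mu,
\]
which also explains (\ref{explicit}). We write $L(\lambda,\mu)=(\lambda-\mu)/(\log\lambda-\log\mu)$ for the logarithmic mean. It is increasing in each variable and is smaller than $(\lambda+\mu)/2$.

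\medskip
\noindent{\bf a) Comparison with $S(h)$.} Put $\chi(y)=\psi_0(a,e^y)$ and $E=\diag(1,0)$. The matrix $B(a,1)$ has eigenvalues $h$ and $1$, with $\theta=q$, so $\chi(0)=q\log h$. The derivative of $B=B(a,e^y)$ with respect to $y$ is $-(EB+BE)/2$. The divided difference formula for the derivative of the matrix logarithm \citep[Section V.3]{Bhatia97}, written in an eigenbasis of $B$, gives
\[
\chi'(y)=-\theta^2-(1-\theta)^2-2\theta(1-\theta)\,\frac{\lambda+\mu}{2L(\lambda,\mu)}<-1 .
\]
Hence $\chi(q\log h)<0$, that is, $f_0(a)<h^q$.

The scalar ratio is maximized by the two-point distribution on $\{1,h\}$ that gives weight $q=1/\log h-1/(h-1)\in(0,1)$ to $h$; see \citet{Specht} or \citet[Theorem 5]{Lanteri}. For this $q$, direct substitution gives $a/h^q=S(h)$. Therefore $c(h)\ge a/f_0(a)>S(h)$.

\medskip
\noindent{\bf b) Upper bound.} Let $h\ge e^e$ and $g=f_0(a)$, so that $\mu<1<\lambda$. From $I\le B(a,1)\le hI$ and $g\ge1$ we obtain $\mu\ge1/g$ and $\lambda\le h$. By (\ref{explicit}),
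\[
\frac ag\le1+L(h,1)\log g\le1+\frac{h\log g}{\log h}.
\]
If $g\le\log h$, this is at most $1+h\log\log h/\log h$. If $g>\log h$, then $a/g\le h/\log h$, which obeys the same bound. At $a=1$ and $a=h$ the ratio equals $1$.

\medskip
\noindent{\bf c) Lower bound.} Let $N=\log h$ be large, and choose $a=h/\log N$ and $g=f_0(a)$. By part b), $a/g\le2h\log N/N$, so $g\ge N/(2\log^2N)$. Since $a'\le\lambda\le h$, we have $\lambda\sim h$, and in particular $\lambda\ge h/2$. From $\lambda\mu=h/g$ we get
\[
u:=\log\frac1\mu=\log\frac{g\lambda}{h}\ge u_0:=\log\frac{N}{4\log^2N}\sim\log N .
\]
By (\ref{explicit}),
\[
c(h)\ge\frac ag\ge(\lambda-\mu)\frac{u}{\log\lambda+u}\ge(\lambda-1)\frac{u_0}{N+u_0}\sim\frac{h\log N}{N}.
\]
This proves the asymptotic formula for $c(h)$. The other two follow from $S(h)\sim h/(e\log h)$ and $K(h)\sim h/4$.
\end{proof}

In the next two proofs we use the mutually inverse functions
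\[
\kappa(x)=1-\frac2{x+1}\quad(x>0),\qquad\rho(y)=\frac2{1-y}-1\quad(-1<y<1).
\]
Both are operator monotone, and $\kappa(1/x)=-\kappa(x)$. We also use L\"owner's theorem \citep[Section V.4]{Bhatia97}: if $\varphi$ is matrix monotone of every order on $(-R,R)$ and $\varphi(0)=0$, then
\begin{equation}\label{loewner}
\varphi(u)=\int_{[-1/R,1/R]}\frac{u}{1-zu}\,d\omega(z)
\end{equation}
for a finite positive measure $\omega$, whose total mass is $\varphi'(0)$. Applying this theorem along a positive direction is a standard device for monotone noncommutative functions; see \citet{PTD}.

\medskip
\noindent{\bf Theorem \ref{th:resolvent}.}
\begin{proof}
By homogeneity, take $m=1$. For self-adjoint operators $Y_i$ of norm less than $1$ define
\[
F(\bm Y)=\kappa\big(G(\rho(Y_1),\ldots,\rho(Y_n))\big).
\]
The map $F$ is monotone and respects direct sums and unitary conjugation. By (\ref{selfdual}), $F(-\bm Y)=-F(\bm Y)$.

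Now let $Y_i=\kappa(A_i)$. These operators are positive because $A_i\ge I$. Choose $R>1$ with $R\|Y_i\|<1$ for all $i$. Fix a vector $x$ and put $\varphi(u)=\ip{F(u\bm Y)x}{x}$ for $|u|<R$. Let $T$ be a Hermitian $d\times d$ matrix with spectrum in $(-R,R)$. Diagonalizing $T$ shows that, for all $v\in\mathbb C^d$,
\[
\ip{F(Y_1\otimes T,\ldots,Y_n\otimes T)(x\otimes v)}{x\otimes v}=\ip{\varphi(T)v}{v}.
\]
If $T\le T'$, then $Y_i\otimes T\le Y_i\otimes T'$, and hence $\varphi(T)\le\varphi(T')$. So $\varphi$ is odd and matrix monotone of every order. By (\ref{loewner}),
\[
\varphi(1)=\frac{\varphi(1)-\varphi(-1)}2=\int\frac{d\omega(z)}{1-z^2}\ge\varphi'(0).
\]
By (\ref{selfdual}), $G$ lies between the weighted harmonic and arithmetic means. At the tuple $\rho(uY_i)=I+2uY_i+O(u^2)$, both of these equal $I+2u\sum_iw_iY_i+O(u^2)$. Since $\kappa'(1)=1/2$, it follows that $\varphi'(0)=\sum_iw_i\ip{Y_ix}{x}$. As $x$ is arbitrary,
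\[
\kappa(G(\bA))\ge\sum_iw_i\,\kappa(A_i),
\]
which is the stated inequality.
\end{proof}

\noindent{\bf Theorem \ref{th:universal}.}
\begin{proof}
{\bf a) The inequalities.} Theorem \ref{th:resolvent} and Lemma \ref{lem:chord}, with $s=1$ and $X=I$, give $(G(\bA)+I)^{-1}\le(r_1(\Abar)+I)^{-1}$. Hence $G(\bA)\ge r_1(\Abar)$. Writing $u=h+a$, we have
\[
\frac a{r_1(a)}=3h+2-u-\frac{2h(h+1)}u\le3h+2-2\sqrt{2h(h+1)}=U(h),
\]
with equality at $a_*=\sqrt{2h(h+1)}-h\in(1,h)$. Thus $\Abar\le U(h)\,r_1(\Abar)\le U(h)\,G(\bA)$.

\medskip
\noindent{\bf b) Sharpness.} Fix $a\in(1,h)$ and $k\ge1$. Put $q=(a-1)/(h-1)$ and $\delta=1-q^{1/k}$, so that $\delta=O(1/k)$. We work in $\mathbb C^{k+1}$ with basis $e_0,\ldots,e_k$, and take $x=e_0$. Let $V_j$ be the rotation of the plane spanned by $e_0,e_j$ through the angle $\arcsin\sqrt\delta$, extended by the identity. Start from the single matrix $\bA^{(0)}=\diag(h,1,\ldots,1)$, and define tuples of length $2^j$ by
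\[
\bA^{(j)}=\big(V_j\bA^{(j-1)}V_j^*,\ V_j^*\bA^{(j-1)}V_j\big),\qquad j=1,\ldots,k .
\]
All these matrices satisfy (\ref{bounds}). By induction, every member of $\bA^{(j)}$ fixes $e_{j+1},\ldots,e_k$ and has $(0,0)$ entry $1+(h-1)(1-\delta)^j$. The arithmetic mean of $\bA^{(j)}$ is diagonal, because opposite rotations of a diagonal matrix have opposite off-diagonal entries. For $j=k$ this gives $\ip{A_ix}{x}=a$ and $\Abar x=ax$.

We claim that $\Gamma_j(\bA^{(j)})$ is also diagonal and fixes $e_{j+1},\ldots,e_k$. Suppose that this holds for some $j<k$, and let $g_j\in[1,h]$ be its $(0,0)$ entry. By (G2), $\Gamma_{j+1}(\bA^{(j+1)})$ is the geometric mean of the two rotations of this matrix. They agree, and are diagonal, on the orthogonal complement of $e_0,e_{j+1}$. On the plane of $e_0,e_{j+1}$ they are $2\times2$ matrices $X_\pm$ with determinant $g_j$ and
\[
\tfrac12(X_++X_-)=\diag\big(g_j-\delta(g_j-1),\ 1+\delta(g_j-1)\big).
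\]
For positive definite $2\times2$ matrices with a common determinant $g_j$, one has \citep[Section 4.1]{Bhatia07}
\[
X_+\#X_-=\sqrt{g_j}\,\frac{X_++X_-}{\sqrt{\det(X_++X_-)}} .
\]
This proves the claim, and shows that
\[
g_{j+1}=\Big(g_j\,\frac{g_j-\delta(g_j-1)}{1+\delta(g_j-1)}\Big)^{1/2}=g_j-\frac\delta2(g_j^2-1)+O(\delta^2),
\]
where the implied constant depends only on $h$. Since $\kappa'(g)=2/(g+1)^2$, we obtain $\kappa(g_{j+1})=(1-\delta)\kappa(g_j)+O(\delta^2)$. Iterating from $g_0=h$,
\[
\kappa(g_k)=q\,\kappa(h)+O(k\delta^2)=\frac{a-1}{h+1}+O(1/k).
\]
Hence $\gamma_k=g_k$ tends to $\rho\big((a-1)/(h+1)\big)=r_1(a)$. The choice $a=a_*$ shows that $U(h)$ cannot be decreased.

\medskip
\noindent{\bf c) Comparison of the constants.} By (\ref{rs}), $r_1(a)>r_0(a)=h/a'$ on $(1,h)$. Hence $U(h)<a_*(h+1-a_*)/h\le K(h)$.

Next let $a\in(1,h)$ and $g=r_1(a)$. Split the integral (\ref{psi}) at $s=1$ and substitute $1/s$ for $s$ in the unbounded part. This gives
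\begin{equation}\label{folded}
\psi_0(a,g)=\int_0^1\Big(\frac1{s+g/r_{1/s}(a)}-\frac1{s+r_s(a)/g}\Big)\,ds .
\end{equation}
For $0<s<1$, with $\sigma=s+1/s-2>0$,
\[
r_s(a)\,r_{1/s}(a)=\frac{(h+a)^2+\sigma ha}{(a'+1)^2+\sigma a'}
=g^2\,\frac{1+\sigma/(4K(h/a))}{1+\sigma/(4K(a'))}.
\]
We have $a'>h/a>1$, and $K$ is strictly increasing on $[1,\infty)$. So $r_s(a)r_{1/s}(a)>g^2$, and the integrand in (\ref{folded}) is positive. By Lemma \ref{lem:root}, $f_0(a)>r_1(a)$, and hence $a/f_0(a)<U(h)$. Since $c(h)>1$, the maximum defining $c(h)$ is attained in $(1,h)$. Therefore $c(h)<U(h)$.
\end{proof}

\noindent{\bf Corollary \ref{cor:maps}.}
\begin{proof}
Take $m=1$. Both $P_t(\Phi(\bA))$ and $G(\Phi(\bA))$ are at most $\sum_iw_i\Phi(A_i)=\Phi(\Abar)$. The first two inequalities follow by applying $\Phi$ to those of Corollary \ref{cor:best} and Theorem \ref{th:universal}. For the third, put $u=h+2-a\in[2,h+1]$. Then
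\[
a-r_1(a)=h+3-u-\frac{2(h+1)}u\le\big(\sqrt{h+1}-\sqrt2\,\big)^2,
\]
with equality at the interior point $u=\sqrt{2(h+1)}$. So $\Abar\le G(\bA)+(\sqrt{h+1}-\sqrt2)^2I$, and we apply $\Phi$ again.

For sharpness, take the matrices of Theorems \ref{th:power} and \ref{th:universal} and $\Phi(A)=\ip{Ax}{x}$. Every $\Phi(A_i)$ equals $a$, so the left-hand sides equal $a$. At the same time $\Phi(P_t(\bA))\to f_t(a)$ and $\Phi(\Gamma_k(\bA))\to r_1(a)$. Taking the supremum over $a\in(1,h)$ gives the three constants.
\end{proof}

\end{document}
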